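\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\Ta}{\mathsf{T}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Blow-up for multi-species Coulomb systems]{Finite-time blow-up for multi-species \\ nonlocal cross-diffusion systems with \\ positive semidefinite Coulomb interactions}
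\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-time blow-up of smooth positive solutions is proved for multi-species nonlocal cross-diffusion systems on the torus in every dimension $d\ge3$. The interaction kernel is the Coulomb kernel multiplied by a constant, symmetric, positive semidefinite matrix, and the diffusivities are positive constants. There is no external potential, reaction, or forcing, and both the Boltzmann entropy and the free energy are dissipated. Since all smooth solutions to such systems are global for $d\le2$, this determines the critical dimension. The singularity is asymptotically self-similar. Its profile is obtained by prescribing a family of slow species and then designing fast species that screen their charge. The systems are Poisson--Nernst--Planck equations with vector-valued valences; the case of scalar valences remains open.
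\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Singularities in drift--diffusion equations are usually attributed to attraction, the Keller--Segel model being the standard example \cite{JaLu92}. If the interaction energy is nonnegative, the free energy is convex, the constant state is the only equilibrium for given masses, and solutions are expected to stay smooth. For Coulomb forces, this is true in two space dimensions. In this paper, we show that it is false in three and more dimensions.

We study the equations
\begin{align}\label{1.eq}
  \pa_t u_i = D_i\Delta u_i + \diver(u_i\na p_i[u]), \quad
  p_i[u] = \sum_{j=1}^n a_{ij}\,G*u_j, \quad i=1,\ldots,n,
\end{align}
on $\T^d=\R^d/\mathbb Z^d$. Here, $D_i>0$ are constants, $G$ is the zero-mean solution to $-\Delta G=\delta_0-1$, and $A=(a_{ij})$ is symmetric and positive semidefinite. Equivalently, $a_{ij}=z_i\cdot z_j$ for some vectors $z_i\in\R^N$. In the variables $c_i=D_iu_i$ and $\hat z_i=z_i/D_i$, the system reads
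\begin{align}\label{1.pnp}
  \pa_t c_i = D_i\diver\big(\na c_i + c_i\na(\hat z_i\cdot\phi)\big),\quad
  -\Delta\phi = \sum_{j=1}^n\hat z_j\bigg(c_j-\int_{\T^d}c_j\dd x\bigg).
\end{align}
For $N=1$, these are the classical Poisson--Nernst--Planck equations. Writing $\bar u_i$ for the conserved mean of $u_i$, smooth positive solutions satisfy
\begin{align}
  &\frac{\dd}{\dd t}\sum_{i}\int_{\T^d} u_i\log u_i\dd x
  + 4\sum_{i}D_i\int_{\T^d}|\na\sqrt{u_i}|^2\dd x
  + \sum_{i,j}a_{ij}\int_{\T^d}(u_i-\bar u_i)(u_j-\bar u_j)\dd x=0, \label{1.ent}\\
  &\frac{\dd}{\dd t}\sum_{i}\int_{\T^d} u_i\Big(D_i\log u_i+\frac12p_i[u]\Big)\dd x
  + \sum_{i}\int_{\T^d} u_i|\na(D_i\log u_i+p_i[u])|^2\dd x=0. \label{1.free}
\end{align}

Let us recall what is known. Nonlocal systems with positive semidefinite kernels have global weak solutions \cite{JPZ22}, and a well-posedness theory for irregular bounded kernels is given in \cite{CSS26}. For Newtonian kernels and $d\ge3$, global regular solutions were obtained for small data \cite{CGH25} and under conditions that keep a sign for the divergence of the velocity \cite{CoRa26}. Blow-up in multi-species Keller--Segel systems is studied in \cite{HeTa21}; it is caused by a negative interaction energy. Our starting point is the work of J\"ungel, Nguyen, and Sun \cite{JNS26}, who proved uniqueness, stability, and $L^2$ regularization of weak solutions for positive semidefinite kernels with gradient in $L^{d,\infty}$ (and $D_i=1$). Their key observation is that the Fisher information in \eqref{1.ent} then bounds the drift in $L^2(0,T;L^\infty(\T^d))$. The Coulomb kernel satisfies their condition for $d=2$, but not for $d\ge3$.

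For $N=1$, the analysis goes back to \cite{BHN94,GaGr86}, and weak solutions exist in any dimension \cite{BFPR14}. In three dimensions, large solutions are known to stay smooth for two species, and for several species with equal diffusivities and valences of equal modulus \cite{CIL21,Lee21}. These proofs use a sign property of a cubic term that is lost for three general species; see also \cite{JuNg26}. Global regularity in general is stated as an open problem in \cite{AbGh26,CIL21}. It is therefore natural to ask whether positive semidefiniteness, which is what \eqref{1.ent} and \eqref{1.free} encode, is enough to exclude singularities.

We prove that it is not. For every $d\ge3$, there exist $n$, $D_i$, a positive semidefinite matrix $A$, and a smooth positive solution to \eqref{1.eq} such that
\begin{align}\label{1.blow}
  u_i(t,x)\approx\frac{1}{T-t}U_i\bigg(\frac{x}{\sqrt{T-t}}\bigg)\quad\mbox{as }t\to T,
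\end{align}
where $U_i(y)$ is comparable to $(1+|y|^2)^{-1}$. We are not aware of an earlier blow-up result for \eqref{1.eq} with positive semidefinite $A$. The numbers $n$ and $N$ in our example are large and not explicit, and the diffusivities are unequal. We do not settle the case $N=1$ or the case $D_1=\cdots=D_n$. For $N=1$, our result shows that no proof of global regularity can succeed if it applies equally to vector-valued valences.

We explain the ideas of the construction. The profile in \eqref{1.blow} has to solve
\begin{align}\label{1.prof}
  U_i+\frac12y\cdot\na U_i = D_i\Delta U_i+\diver\big(U_i\na(z_i\cdot\Phi)\big),\quad
  -\Delta\Phi=\sum_{i=1}^n z_iU_i\quad\mbox{in }\R^d.
\end{align}
We use slow and fast species. If $D_i\to\infty$ with $z_i=D_ik_i$, then $U_i$ formally becomes a multiple of $e^{-k_i\cdot\Phi}$, and the Poisson equation turns into
\begin{align}\label{1.PB}
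  -\Delta\Phi+\na\Pi(\Phi)=\sum_{i\ \rm slow}z_iU_i,
\end{align}
where $\Pi$ is a positive combination of exponentials. We first allow $\Pi$ to be any log-convex function and regard it as the unknown: we choose $\Phi$ and the slow species, and we read off $\na\Pi$ on the image of $\Phi$ from \eqref{1.PB}. This is possible under two conditions. The first one is a balance of forces, which we satisfy by adding $d+1$ components to $\Phi$. The second one is convexity. Roughly, it requires that
\begin{align}\label{1.gap}
  \sum_{i\ \rm slow}U_i(y)\big(p_i(y)+\na p_i(y)\cdot(x-y)-p_i(x)\big),\quad p_i=z_i\cdot\Phi,
\end{align}
is large and positive for all $x\ne y$, while the total force $\sum U_i\na p_i$ stays fixed. Our main observation is that this can be achieved. In the variable $y$, mass is created at the rate $(d-2)/2>0$, so a species can be emitted from an almost point-like source, either in all directions or in a narrow beam. Point sources make \eqref{1.gap} large near the diagonal $x=y$, and beams make it large away from the diagonal. We then show that the resulting solution survives perturbations, replace $\Pi$ by finitely many exponentials, return to finite diffusivities, and transfer the profile to the torus.

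Choosing the solution first and the nonlinearity afterwards is the strategy of Tao's blow-up results for defocusing wave and Schr\"odinger systems \cite{Tao16,Tao18}. The extension of a convex function from a submanifold is familiar from counterexamples in the calculus of variations \cite{MoSa16,SvYa00}. In those works, the nonlinearity is a function that can be chosen freely. Here it is quadratic, and only finitely many constants are at our disposal.

The remaining sections are arranged as follows. Section \ref{sec.main} contains the main results and Section \ref{sec.prep} the linear theory. The slow species are constructed in Section \ref{sec.stream}. Equation \eqref{1.PB} is solved in Section \ref{sec.model} for a log-convex $\Pi$ and in Section \ref{sec.exp} for a finite sum of exponentials. Section \ref{sec.fast} deals with finite diffusivities and Section \ref{sec.torus} with the torus.

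%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}\label{sec.main}

\subsection{Self-similar profiles}

We write $\jy=(1+|y|^2)^{1/2}$.

\begin{theorem}[Existence of a blow-up profile]\label{thm.prof}
Let $d\ge3$. There exist $n,N\in\mathbb N$, numbers $D_i>0$, vectors $z_i\in\R^N$, and a smooth solution $(U_1,\ldots,U_n,\Phi)$ to \eqref{1.prof} such that, for some $C>0$,
\begin{align*}
  C^{-1}\le\jy^2U_i(y)\le C,\quad \jy|\na\Phi(y)|\le C\quad\mbox{for }y\in\R^d,\ i=1,\ldots,n.
\end{align*}
\end{theorem}

The proof occupies Sections \ref{sec.stream}--\ref{sec.fast}.

\subsection{Blow-up on the torus}

The following theorem is our main result.

\begin{theorem}[Finite-time blow-up]\label{thm.blow}
Let $d\ge3$, let $D_i$, $z_i$, $U_i$ be given by Theorem \ref{thm.prof}, and set $a_{ij}=z_i\cdot z_j$. There exist $T>0$ and a positive solution $u\in C^\infty([0,T)\times\T^d;\R^n)$ to \eqref{1.eq} such that
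\begin{align*}
  (T-t)\,u_i\big(t,\sqrt{T-t}\;\cdot\,\big)\to U_i\quad\mbox{in }L^1_{\rm loc}(\R^d)\quad\mbox{as }t\to T.
\end{align*}
In particular, $\|u_i(t)\|_{L^\infty(\T^d)}\ge c/(T-t)$ for some $c>0$, and $\|u_i(t)\|_{L^s(\T^d)}\to\infty$ for all $s\ge d/2$ and $i=1,\ldots,n$.
\end{theorem}

The profile need not be stable. However, it has only finitely many unstable directions, which we remove by adjusting the initial datum. By \eqref{1.ent} and \eqref{1.free}, the entropy, the interaction energy, and the time integral of the Fisher information stay bounded up to $T$. For $d=3$, the $L^2(\T^3)$ norm blows up, so the $L^2$ bound of \cite[Theorem 6]{JNS26} has no analog for \eqref{1.eq} in three dimensions.

\subsection{The critical dimension}

\begin{corollary}[Critical dimension]
Let $d\ge1$. All solutions to \eqref{1.eq} with smooth positive initial data stay smooth for all times, for all $n$, $D_i>0$, and symmetric positive semidefinite $A$, if and only if $d\le2$.
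\end{corollary}

\begin{proof}
For $d\ge3$, we apply Theorem \ref{thm.blow}. For $d=2$, identity \eqref{1.ent} and the estimate $\|\na G*f\|_{L^\infty(\T^2)}\le C\|\na f\|_{L^1(\T^2)}$ from \cite[Lemma 14]{JNS26} bound $\na p_i[u]$ in $L^2(0,T;L^\infty)$. For $d=1$, the same bound holds since $G'$ is bounded. The test function $u_i^{3}$ and Gronwall's lemma then bound $u_i$ in $L^\infty(0,T;L^4)$. Thus the drift is bounded, and the solution can be continued.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preparations}\label{sec.prep}

\subsection{Notation}

From now on, $d\ge3$ and $\kappa=(d-2)/2$. We set
\begin{align*}
  \ell=\log\jy,\quad \tD=\jy^2\Delta,\quad \dot f=y\cdot\na f,\quad r=|y|,\quad \omega=\frac yr,\quad \sigma=r^{-2}.
\end{align*}
The unit sphere is denoted by $\Sp$, and $\chi\in C_c^\infty(B_2;[0,1])$ is a radial function with $\chi=1$ on $B_1$. The coordinate $\xi=y/\jy$ identifies $\R^d$ with the interior of the closed unit ball $\B$, and we put $\rho=|\xi|^2=1-\jy^{-2}$. A smooth function on $\R^d$ belongs to $C^\infty(\B)$ if and only if it is smooth in $(\omega,\sigma)$ up to $\sigma=0$. Equivalently, $f(x/\sqrt{-t})$ is smooth on $\{t\le0\}\setminus\{(0,0)\}$. The operator $\tD$ preserves $C^\infty(\B)$, and $\tD\ell=d-2\rho$. By Whitney's theorem on even functions, a smooth $O(d)$-invariant one-form on $\B$ equals $f(\rho)\dd\rho$, where $f\in C^\infty([0,1])$ depends continuously on the form. The Taylor remainder is written as
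\begin{align*}
  \Ta f(x,y)=f(x)-f(y)-\na f(y)\cdot(x-y).
\end{align*}
If the arguments are called $\xi,\eta\in\B$, it is computed in the coordinates of $\B$.

\subsection{Weighted spaces}

Let $C_b=C_b(\R^d)$ be the space of bounded continuous functions. For $D>0$, let $\mathcal A_0=\jy^2(D\Delta-\frac12y\cdot\na)$. We use the spaces
\begin{align*}
  X=\{f\in C_b:\tD f\in C_b\},\quad Z=\{f\in C_b:\mathcal A_0f\in C_b\}
\end{align*}
with their graph norms. Both contain $C^\infty(\B)$. Their elements lie in $W^{2,s}_{\rm loc}$ for all $s<\infty$, so maximum principles apply. Interior estimates on $B_{\jy/2}(y)$ give $\jy|\na f|\le C\|f\|_X$. Hence, $X$ is a Banach algebra on which smooth functions act smoothly.

\begin{lemma}[Screened Poisson equation]\label{lem.X}
Let $V$ be a bounded continuous field of symmetric positive semidefinite $N\times N$ matrices, and let $c>0$ and $0<\beta\le1/2$.

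{\rm (i)} Let $f\in X^N$ satisfy $|-\tD f+Vf|\le\jy^{-\beta}$. If $V\ge cI$, or if $f\to0$ at infinity, then $|f|\le(2/\beta)\jy^{-\beta}$.

{\rm (ii)} If $V\ge cI$, then $-\tD+V:X^N\to C_b^N$ is an isomorphism, and its inverse has norm at most $1/c$ on $C_b^N$. If a bounded sequence of right-hand sides tends to zero locally uniformly, then so do the solutions, their gradients, and their Laplacians.
\end{lemma}

\begin{proof}
We have $\tD\jy^a=a(d+(a-2)\rho)\jy^a$. Thus $-\tD\jy^{-\beta}\ge(\beta/2)\jy^{-\beta}$, and $\jy^a$ is a supersolution for $-\tD+c$ if $a>0$ is small. Kato's inequality and comparison of $|f|$ with $(2/\beta)\jy^{-\beta}+\eps\jy^a$ (with $a=0$ in the second case) prove (i).

For $V=CI$, we solve Dirichlet problems on large balls and use the same comparison argument to obtain an inverse of norm at most $1/C$. Since $|CI-V|\le C-c$ for large $C$, a Neumann series gives the general case. The last claim follows from local compactness and uniqueness.
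\end{proof}

\begin{lemma}[Properties of $Z$]\label{lem.Z}
The operator $1-\mathcal A_0:Z\to C_b$ is an isomorphism. The map $f\mapsto(f,\jy\na f)$ is compact from $Z$ to $C_b^{1+d}$, and $|\dot f|\le C\jy^{-1/2}\|f\|_Z$.
\end{lemma}

\begin{proof}
The first claim follows as before, using the supersolution $|y|^2+C$. For $f\in Z$, the bounded function $F(t,x)=f(x/\sqrt{-t})$ satisfies $|\pa_tF-D\Delta F|\le\|f\|_Z/(|x|^2-t)$. By interior parabolic estimates, $F$ and $\na F$ are H\"older continuous on $[-1,0]\times\{1/2\le|x|\le2\}$, with exponent $1/4$ in $t$ and with norm at most $C\|f\|_Z$. Since $f(y)=F(-\sigma,\omega)$ and $r\na f(y)=\na F(-\sigma,\omega)$, compactness follows from the Arzel\`a--Ascoli theorem on $\B$. The function $F(0,\cdot)$ is homogeneous of degree zero, so $|\dot f|=|\omega\cdot\na F(-\sigma,\omega)|\le C\sigma^{1/4}\|f\|_Z$.
\end{proof}

\subsection{Profiles in a given potential}

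For $p\in\R\ell\oplus X$, $w\in Z$, and $W=\jy^{-2}w$, we define
\begin{align*}
  \mathcal L_pw=\jy^4\Big(D\Delta W+\diver(W\na p)-W-\frac12\dot W\Big).
\end{align*}
Let $\mathcal U$ be the set of all $p$ for which there exist $\lambda\in\R$ and $w\in Z$ with $\mathcal L_pw=\lambda w$, $\inf w>0$, and $w(0)=1$. If $\lambda=0$, then $W$ solves the first equation in \eqref{1.prof} with potential $p$.

\begin{lemma}[Principal profiles]\label{lem.princ}
{\rm (i)} The set $\mathcal U$ is open, and the pair $(\lambda(p),w(p))\in\R\times Z$ is unique and depends smoothly on $p\in\mathcal U$.

{\rm (ii)} If $(g_j)$ is bounded in $X$ and $\na g_j,\Delta g_j\to0$ locally uniformly, then $\lambda'(p)g_j\to0$, and $w'(p)g_j\to0$ in $C_b$.

{\rm (iii)} Let $p\in\mathcal U\cap(\R\ell\oplus C^\infty(\B))$ and $\lambda(p)=0$. Then $w(p)\in C^\infty(\B)$, with continuous dependence on such $p$ in the $C^\infty(\B)$ topology. Moreover, $\lambda'(p)P\ne0$ for some polynomial $P=P(\xi)$.
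\end{lemma}

\begin{proof}
We have $\mathcal L_p=\mathcal A_0+b\cdot\jy\na+c$, where $b\in C_b^d$ and $c\in C_b$ are continuous affine functions of $p$. By Lemma \ref{lem.Z}, $\mathcal L_p-\lambda$ is Fredholm of index zero. Given $(\lambda,w)$, set
\begin{align*}
  \mathcal Ah=w^{-1}(\mathcal L_p-\lambda)(wh)=\mathcal A_0h+\tilde b\cdot\jy\na h,
\end{align*}
where $\tilde b$ is bounded. Then
\begin{align}\label{3.lyap}
  \mathcal A|y|^2\le\jy^2(C_*-|y|^2)
\end{align}
for some $C_*>0$. Every bounded $h$ with $\mathcal Ah\ge0$ is constant. Indeed, considering $h-\eps|y|^2$, we see that $h$ attains its supremum in $\{|y|^2\le C_*\}$, and the strong maximum principle applies. Applied to the quotient of two positive eigenfunctions, this gives uniqueness. It also shows that $(\lambda',w')\mapsto((\mathcal L_p-\lambda)w'-\lambda'w,\,w'(0))$ is injective and hence invertible. The implicit function theorem yields (i).

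The derivative $(\lambda',w')$ in the direction $g$ solves
\begin{align}\label{3.der}
  (\mathcal L_p-\lambda)w'-\lambda'w=-\jy^4\diver(W\na g),\quad w'(0)=0.
\end{align}
For $g=g_j$, these pairs are bounded in $\R\times Z$ and thus precompact in $\R\times C_b$. Each limit solves the homogeneous problem and vanishes. This proves (ii).

In (iii), the function $(-t)^{-1}W(x/\sqrt{-t})$ is a locally bounded solution to a parabolic equation whose coefficients are smooth on $\{t\le0\}\setminus\{(0,0)\}$. Interior estimates give bounds in every $C^k(\B)$, and continuity follows by interpolation. Next, $\theta=|y|^2/4-p-D\log W$ satisfies $\diver(W\na\theta)=\kappa W$. For $g=\chi(\cdot/R)\theta$, the function $\gamma=W^{-1}\diver(W\na g)$ equals $\kappa$ on $B_R$ and is bounded uniformly in $R$. Suppose that $\lambda'(p)g=0$. By \eqref{3.der}, $h=-w'/w$ is bounded and solves $\mathcal Ah=\jy^2\gamma$. For $\eps=\kappa/(2C_*)$ and large $R$, \eqref{3.lyap} gives $\mathcal A(h-\eps|y|^2)>0$ everywhere, which is impossible at a maximum point. Hence $\lambda'(p)g\ne0$, and we conclude by density of the polynomials in $C^\infty(\B)$.
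\end{proof}

\subsection{Regular zeros}

A zero of a $C^1$ map between Banach spaces is called {\em regular} if the derivative at this point has a bounded right inverse. Regular zeros persist under $C^1$-small perturbations, by the following form of Graves' theorem \cite{Gra50}.

\begin{lemma}[Persistence]\label{lem.graves}
Let $\mathcal J$ be a bounded linear operator with a right inverse $\mathcal R$ of norm at most $C$, and let $\|\mathcal F'-\mathcal J\|\le1/(2C)$ on $B_\delta(x_0)$. If $\|e-\mathcal F(x_0)\|<\delta/(2C)$, then $\mathcal F(x)=e$ has a solution $x_e\in B_\delta(x_0)$, which is continuous in $e$, and $\mathcal F'(x_e)$ has a bounded right inverse.
\end{lemma}

\begin{proof}
The map $g\mapsto g+e-\mathcal F(x_0+\mathcal Rg)$ is a contraction, and $\|\mathcal F'\mathcal R-I\|\le1/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of the slow species}\label{sec.stream}

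In this section, we make \eqref{1.gap} large. We work without diffusion, which will be restored in Section \ref{sec.model} by a change of the potential.

\subsection{Streams and ensembles}

\begin{definition}[Streams and ensembles]
A {\em stream} is a pair $(w,\mu)\in C^\infty(\B)^2$ with $w>0$ such that $W=\jy^{-2}w$ solves $W+\frac12\dot W=\diver(W\na\mu)$ or, equivalently,
\begin{align}\label{4.tr}
  \diver(W\na\theta)=\kappa W,\quad\mbox{where }\theta=|y|^2/4-\mu.
\end{align}
An {\em ensemble} is a finite, positive, $O(d)$-invariant measure $\mm$ on a compact set of streams. It is of {\em finite type} if it is carried by finitely many $O(d)$-orbits. Its {\em density}, {\em force}, and {\em gap} are
\begin{align*}
  \bar w=\int w\,\dd\mm,\quad \alpha=\int (w\,\dd\mu)\,\dd\mm,\quad
  E(\xi,\eta)=-\int w(\eta)\,\Ta\mu(\xi,\eta)\,\dd\mm.
\end{align*}
It has {\em size at most $C$} if $\|\bar w\|_{C^1(\B)}+\|\alpha\|_{C^1(\B)}\le C$ and $E\ge-C|\xi-\eta|^2$.
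\end{definition}

Our goal is the following result.

\begin{proposition}[Large gap at fixed force]\label{prop.gap}
For every $K>0$, there exists an ensemble of finite type with $\alpha=\dd\rho$ and $E(\xi,\eta)\ge K|\xi-\eta|^2$ for all $\xi,\eta\in\B$.
\end{proposition}

We start with two observations. First, \eqref{4.tr} is the transport equation
\begin{align}\label{4.char}
  \jy^2\na\theta\cdot\na w=(\tD\mu-2\dot\mu-1)w,\quad
  \jy^2\na\theta=-(1+\sigma)\big((1+4\sigma^2\pa_\sigma\mu)\pa_\sigma+\na_\Sp\mu\big).
\end{align}
The vector field is smooth on $\B$ and transversal to $\pa\B$. Suppose that $\theta=|y-b|$ for $1\le|y-b|\le3$ and that $\theta$ has no critical point outside $B_1(b)$. Since $\theta$ is proper, every orbit outside this ball runs from $\pa B_1(b)$ to $\pa\B$ in finite time. Therefore, smooth data on $\pa B_1(b)$ have a unique {\em continuation} $w$, which is smooth up to $\pa\B$. It is positive for positive data, it depends linearly and continuously on the data in $C^\infty$, and it depends smoothly on parameters.

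Second, if $\mathsf N$ is radial, then $W=r^{1-d}\pa_r(r^{d-2}\mathsf N)$ satisfies $W+\frac12\dot W=\frac12\Delta\mathsf N$. The choices $\mathsf N=2\rho-\rho^2$ and $\mathsf N=\frac32\rho-\rho^2$ give two radial solutions to \eqref{4.tr}:
\begin{align}
  w_0&=(d-2)(2-\rho)+4(1-\rho)^2\ge1, & w_0\,\dd\mu_0&=\dd\rho, \label{4.w0}\\
  w_1&=\kappa+(d-3)(1-\rho)+4(1-\rho)^2\ge\kappa, & w_1\,\dd\mu_1&=\dd\rho-\tfrac12\dd\ell. \label{4.w1}
\end{align}
The first one is a stream. For the second one, $\mu_1+\ell/(2\kappa)\in C^\infty(\B)$.

\begin{lemma}[Completion]\label{lem.compl}
If an ensemble satisfies $\bar w\le1/2$, one can add a radial stream such that the force becomes $\dd\rho$. If the size is at most $1/2$, this changes $E$ by at most $C_0|\xi-\eta|^2$, where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Take $w=w_0-\bar w\ge1/2$ and define $\mu$ by $w\,\dd\mu=\dd\rho-\alpha$. This is a stream, since the equation is linear in $(w,w\,\dd\mu)$. The size bounds $\dd\mu$ in $C^1(\B)$.
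\end{proof}

\subsection{Sources}

A {\em source} is a smooth solution $(Y,\vartheta)$ to $\diver(Y\na\vartheta)=\kappa Y$ in $\R^d$ such that $Y>0$, $\vartheta$ is convex, and $\vartheta=|y|$ for $|y|\ge1$. Its {\em outflow} is $Y|_\Sp$. Every source satisfies
\begin{align}\label{4.src}
  |\na\vartheta|\le1,\quad \kappa\int_{B_1}Y\dd y=\int_\Sp Y\dd\omega.
\end{align}

\begin{lemma}[Existence of sources]\label{lem.src}
{\rm (i)} For $0<\delta<1$, there exists a source with outflow $1$ such that $\vartheta=|y|$ and $Y\ge e^{-\kappa}|y|^{1-d}$ for $\delta\le|y|\le1$.

{\rm (ii)} Every nonnegative $a\in C^\infty(\Sp)$ is a limit of outflows in $C^\infty(\Sp)$.
\end{lemma}

\begin{proof}
(i) Let $\vartheta$ be radial with $\vartheta(1)=1$, where $\vartheta'(r)$ is smooth and nondecreasing, equals $\kappa r/d$ near $r=0$, and equals $1$ for $r\ge\delta$. Then
\begin{align*}
  Y=\frac{1}{r^{d-1}\vartheta'(r)}\exp\bigg(-\kappa\int_r^1\frac{\dd s}{\vartheta'(s)}\bigg)
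\end{align*}
is constant near the origin and has the stated properties.

(ii) We may assume that $a$ is positive with mean value one. We use Moser's deformation argument \cite{Mos65}. Let $a_s$, $0\le s\le1$, be a smooth path of convex combinations of $1$ and $a$, equal to $1$ near $s=0$ and to $a$ near $s=1$. Let $h(s,\cdot)$ be the zero-mean solution to
\begin{align}\label{4.moser}
  \pa_sa_s+\diver_\Sp(a_s\na_\Sp h)=0.
\end{align}
For small $\eps>0$, put $s=2+\eps\log r$. We choose a radial $\vartheta_0$ as in (i) with $\delta=1/2$ such that $\vartheta_0=\frac14re^s+\mathrm{const}$ on the annulus $\{0\le s\le1\}$. This is possible, since there the slope $\frac14(1+\eps)e^s$ is increasing and lies in $(1/4,1)$. Set $\vartheta=\vartheta_0+\frac\eps4re^sh(s,\omega)$ on the annulus and $\vartheta=\vartheta_0$ elsewhere. In a polar frame, the Hessian on the annulus is
\begin{align*}
  \na^2\vartheta=\frac{e^s}{4r}\begin{pmatrix}\eps+O(\eps^2)&O(\eps^2)\\O(\eps^2)&I+O(\eps)\end{pmatrix},
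\end{align*}
so $\vartheta$ is convex for small $\eps$. Moreover, $\pa_r\vartheta=\frac14e^sj$ with $j=(1+\eps)(1+\eps h)+\eps^2\pa_sh>0$. We take the radial density $Y$ inside the annulus and continue it along the orbits. The flux $F=r^{d-1}Y\pa_r\vartheta$, normalized to one at $s=0$, solves
\begin{align*}
  \pa_sF+\diver_\Sp(j^{-1}F\na_\Sp h)=4\kappa\,\eps^{-1}e^{(s-2)/\eps}e^{-s}j^{-1}F,\quad 0\le s\le1.
\end{align*}
As $\eps\to0$, the coefficients converge in $C^\infty$ to those of \eqref{4.moser}. Hence, $F(1,\cdot)\to a$ in $C^\infty(\Sp)$. Beyond the annulus the flow is radial, so the outflow is a constant multiple of $F(1,\cdot)$. We divide $Y$ by this constant.
\end{proof}

Next, we place a source at a point $b$. Fix a radial function $\Theta$, smooth for $r>0$, with $\pa_r\Theta>0$, $\Theta=r$ for $r\le3$, and $\Theta=r^2/4$ for $r\ge5$. Let $0\le\varphi\in C_c^\infty(\R^d)$. For $b\in\supp\varphi$ and sufficiently large $R$, the function
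\begin{align*}
  \Theta_b(y)=\Theta\big(y-\chi(y/R)b\big)
\end{align*}
has no critical point in $\R^d\setminus\{b\}$, equals $|y-b|$ on $B_3(b)$, and equals $|y|^2/4$ near infinity. Given a source $(Y,\vartheta)$, we define $\theta_b=\vartheta(\cdot-b)$ on $B_3(b)$, $\theta_b=\Theta_b$ elsewhere, and $\mu_b=|y|^2/4-\theta_b$.

\begin{lemma}[Averaging over the position]\label{lem.avg}
Let $w_b\in C^\infty(\B)$ be positive and continuous in $b$, with $w_b=\jy^2Y(y-b)$ on $B_3(b)$. Assume that the $C^1(\B)$ norm of $w_b$ outside $B_1(b)$ is at most $C_*$. Then
\begin{align}
  &\bigg\|\int\varphi(b)w_b\,\dd b\bigg\|_{C^1(\B)}+\bigg\|\int\varphi(b)(w_b\,\dd\mu_b)\,\dd b\bigg\|_{C^1(\B)}\le C,\nonumber\\
  &-\int\varphi(b)w_b(\eta)\Ta\mu_b(\xi,\eta)\dd b
  \ge\mathbf 1_{|x-y|\le1}\int_{B_1}\varphi(y-v)Y(v)\Ta\vartheta(v+x-y,v)\dd v-C|\xi-\eta|^2, \label{4.avg}
\end{align}
where $x,y$ correspond to $\xi,\eta$, and the indicator is zero if $\xi$ or $\eta$ lies on $\pa\B$. The constant $C$ depends on $C_*$, $\varphi$, $R$, but not otherwise on the source.
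\end{lemma}

\begin{proof}
By \eqref{4.src}, $\|Y\|_{L^1(B_3)}\le C$, and $\mu_b$ is uniformly Lipschitz on $\B$. Outside $B_1(b)$, $\mu_b$ does not depend on the source. We split $w_b$ with the cutoff $\chi(y-b)$. The outer part contributes bounded terms to both $C^1$ norms. The contributions of the inner part are combinations, with fixed smooth coefficients, of $\varphi*(\chi Y)$ and $\varphi*(\chi Y\na\vartheta)$, which are bounded in $C^1$.

If $|y-b|\ge2$ or if the indicator vanishes, then $|\Ta\mu_b(\xi,\eta)|\le C|\xi-\eta|^2$. Otherwise, a change of coordinates gives $-\Ta\mu_b(\xi,\eta)=\Ta\vartheta(x-b,y-b)+O(|\xi-\eta|^2)$. As $\Ta\vartheta\ge0$ and $\jy\ge1$, inequality \eqref{4.avg} follows.
\end{proof}

\subsection{Lower bounds for the gap}

We treat separately the interior diagonal, pairs of distinct points, and the boundary diagonal.

\begin{lemma}[Interior diagonal]\label{lem.diag}
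Let $\mathcal C$ be a compact subset of the interior of $\B$. There exists $C>0$ such that, for every $K$, some ensemble of size at most $C$ satisfies $E\ge K|\xi-\eta|^2$ in a neighborhood of $\{(\eta,\eta):\eta\in\mathcal C\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be radial and equal to one within distance $2$ of $\mathcal C$, viewed as a subset of $\R^d$. We use the source from Lemma \ref{lem.src}(i), continue it to a stream $(w_b,\mu_b)$, and integrate with respect to $\varphi(b)\dd b$. This is an ensemble. Outside $B_1(b)$, $w_b$ is independent of $\delta$, so the size is bounded uniformly in $\delta$ by Lemma \ref{lem.avg}.

Let $h=x-y$ and $\eps=\max\{|h|,\delta\}<1/2$. For $2\eps\le|v|\le1$, we have
\begin{align*}
  \Ta\vartheta(v+h,v)=|v+h|-|v|-\frac{v\cdot h}{|v|}\ge\frac{|h^\perp|^2}{3|v|},
\end{align*}
where $h^\perp$ is the component of $h$ orthogonal to $v$. For $y$ near $\mathcal C$, the integral on the right-hand side of \eqref{4.avg} is therefore at least $c|h|^2\log(1/(2\eps))$. It remains to take $\delta$ and $|h|$ small.
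\end{proof}

\begin{lemma}[Distinct points]\label{lem.off}
Let $\xi_0,\eta_0\in\B$ with $\xi_0\ne\eta_0$. There exists a sequence of ensembles of uniformly bounded size such that $E\to\infty$ uniformly in a fixed neighborhood of $(\xi_0,\eta_0)$.
\end{lemma}

\begin{proof}
Let $\varpi_b(y)\in\Sp$ be the direction in which the orbit of $\na\Theta_b$ through $y$ leaves $b$. This map is smooth in $(b,y)$ for $y\neq b$, up to $\pa\B$. If $y$ is fixed and $R$ is large, then $\varpi_b(y)=(y-b)/|y-b|$. At a point $\omega\in\pa\B$, we have $\varpi_b(\omega)\to\omega$ as $R\to\infty$. We choose $b_0$ at distance more than $5$ from those of the two points that are finite and, if at least one is finite, off the line determined by the two points. Then $\varpi_{b_0}(\xi_0)\ne\varpi_{b_0}(\eta_0)$ for large $R$. We fix such an $R$ and a weight $\varphi$ supported near $b_0$ with $\varphi(b_0)>0$.

Take $a,a'\ge0$ in $C^\infty(\Sp)$ with disjoint supports such that $a(\varpi_{b_0}(\eta_0))>0$ and $a'(\varpi_{b_0}(\xi_0))>0$. Set $\psi_b=a'(\varpi_b)\,\psi(\Theta_b)\in C^\infty(\B)$, where $\psi$ is smooth and nondecreasing, $\psi=0$ on $(-\infty,3]$, and $\psi=1$ on $[4,\infty)$. Since $\na\psi_b\cdot\na\Theta_b\ge0$, the function $\theta_b+j\psi_b$ has no critical point outside $B_1(b)$, for any $j\in\mathbb N$.

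Let $w_b^a$ be the continuation of the outflow $a$ with respect to $\Theta_b$. It vanishes near $\supp\psi_b$. Hence, it is also the continuation of $a$ with respect to $\Theta_b+j\psi_b$. For each $j$, Lemma \ref{lem.src}(ii) provides a source whose continuation $w_b$ with respect to $\theta_b+j\psi_b$ differs from $w_b^a$ by at most $1/j$ in the $C^1(\B)$ norm outside $B_1(b)$, for all $b\in\supp\varphi$. Then $(w_b,\mu_b-j\psi_b)$ is a stream, and Lemma \ref{lem.avg} applies with $C_*$ independent of $j$.

The additional force $-jw_b\,\dd\psi_b=-j(w_b-w_b^a)\dd\psi_b$ is bounded in $C^1(\B)$. The additional gap is
\begin{align*}
  jw_b(\eta)\Ta\psi_b(\xi,\eta)
  \begin{cases}=jw_b(\eta)\psi_b(\xi)\ge0&\mbox{if }\eta\notin\supp\psi_b,\\
  \ge-C|\xi-\eta|^2&\mbox{if }\eta\in\supp\psi_b.\end{cases}
\end{align*}
For $(\xi,\eta,b)$ near $(\xi_0,\eta_0,b_0)$ and large $j$, it is at least $cj$. We integrate with respect to $\varphi(b)\dd b$ and average over $O(d)$. The rotations near the identity preserve a lower bound of order $j$ near $(\xi_0,\eta_0)$.
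\end{proof}

\begin{lemma}[Boundary diagonal]\label{lem.bdry}
For every $K$, there exists an ensemble of finite type with $\alpha=\dd\rho$ such that $E\ge K|\xi-\eta|^2$ in a neighborhood of $\{(\eta,\eta):\eta\in\pa\B\}$ in $\B\times\B$.
\end{lemma}

\begin{proof}
We place at $b=0$ a source whose outflow is close to a small multiple of $2+\omega_1$. This gives a stream with $w\le1/4$ such that $\mu=0$ and $W=a(\omega)r^{-2}$ for $r\ge5$, where $a>0$ and $\int_\Sp a\omega_1\dd\omega>0$. For $k>0$, we add
\begin{align*}
  k(1-\chi(y/R))(1+\sigma)\omega_1
\end{align*}
to $\mu$ and continue $w$ with the new potential. Let $k$ be fixed and $R\to\infty$. By \eqref{4.char}, no critical point is created, and the orbits cross the modified region in a time of order $R^{-2}$, with bounded velocity and bounded coefficient. Thus, $w$ converges uniformly to the unmodified density. For large $R$, we have $w\le1/2$, so we can average over $O(d)$ and apply Lemma \ref{lem.compl}.

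For the completed ensemble, $E=\frac12Q(\eta)(\xi-\eta)\cdot(\xi-\eta)+O(|\xi-\eta|^3)$. Differentiating $\int w\na_\xi\mu\,\dd\mm=2\xi$, we find that
\begin{align*}
  Q=-\int w\na_\xi^2\mu\,\dd\mm=\int\na_\xi w\otimes\na_\xi\mu\,\dd\mm-2I.
\end{align*}
By $O(d)$-invariance, $Q$ has on $\pa\B$ one tangential eigenvalue $Q_{\rm t}$ and one normal eigenvalue $Q_{\rm n}$. Put $v=r^2W=w/(1+\sigma)$. At $\sigma=0$, equation \eqref{4.tr} reads $\pa_\sigma v=-\diver_\Sp(v\na_\Sp\mu)$, which vanishes for the radial stream. Moreover, $\pa_{|\xi|}=-2\pa_\sigma$ and $\int w\pa_\sigma\mu\,\dd\mm=\pa_\sigma\rho=-1$ at $\sigma=0$. With $v$ denoting the boundary values for the modified stream, we obtain
\begin{align*}
  Q_{\rm t}=\frac{k}{|\Sp|}\int_\Sp v\omega_1\dd\omega-2,\quad
  Q_{\rm n}=\frac{4k^2}{|\Sp|}\int_\Sp v|\na_\Sp\omega_1|^2\dd\omega-6.
\end{align*}
Since $v\to a$ as $R\to\infty$, both numbers exceed $4K$ if first $k$ and then $R$ is large.
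\end{proof}

\subsection{Proof of Proposition \ref{prop.gap}}

By Lemma \ref{lem.bdry}, there is an ensemble $\mm_1$ with force $\dd\rho$ and gap $E_1\ge(2K+C_0+1)|\xi-\eta|^2$ in an open neighborhood $\mathcal O$ of the boundary diagonal. Everywhere, $E_1\ge-C_1|\xi-\eta|^2$ for some $C_1\geq0$. Set $K'=2K+C_0+C_1+2$.

The part of the diagonal outside $\mathcal O$ is a compact subset of the interior. Multiplying the ensembles of Lemma \ref{lem.diag} by a fixed small number, we find an ensemble of size at most $1/5$ whose gap is at least $K'|\xi-\eta|^2$ in an open neighborhood $\mathcal O'$ of that set. The complement of $\mathcal O\cup\mathcal O'$ is compact and misses the diagonal. We cover it by finitely many neighborhoods from Lemma \ref{lem.off} and add small multiples of the corresponding ensembles. This gives an ensemble of size at most $1/5$ whose gap is at least $K'|\xi-\eta|^2$ on the complement.

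We add these two ensembles and replace the integrals in $b$ by Riemann sums. The sums converge in $C^\infty$, so the errors in $\bar w$, $\alpha$, and $E/|\xi-\eta|^2$ are arbitrarily small. The result is of finite type and has size at most $1/2$. Its completion $\mm_2$ has force $\dd\rho$. Its gap is at least $-(C_0+1)|\xi-\eta|^2$ everywhere and at least $(2K+C_1)|\xi-\eta|^2$ outside $\mathcal O$. The ensemble $(\mm_1+\mm_2)/2$ has the required properties. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A profile with log-convex screening}\label{sec.model}

We solve \eqref{1.PB} exactly and then study the linearization at this solution.

\subsection{Balance of forces}

The next lemma shows that every small radial force is the electric force of $d+1$ potentials.

\begin{lemma}[Potentials with prescribed force]\label{lem.force}
There exist an open neighborhood $\mathcal N$ of $0$ in $C^\infty([0,1])$ and a continuous map $\mathcal N\ni f\mapsto\Xi_f\in C^\infty(\B)^{d+1}$ such that $-\tD\Xi_f\cdot\dd\Xi_f=f(\rho)\dd\rho$.
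\end{lemma}

\begin{proof}
We seek $\Xi=(\sqrt{g(\rho)}\,\omega,k(\rho))$ with $|\pa_r\Xi|^2=\jy^{-6}$. Since $\pa_r\rho=2r\jy^{-4}$, this normalization means that
\begin{align}\label{5.k}
  (k')^2=\frac{g-\rho(g')^2}{4\rho g},
\end{align}
and it implies that
\begin{align*}
  -\Delta\Xi\cdot\pa_r\Xi&=-\frac12\pa_r\jy^{-6}-\frac{d-1}{r}\jy^{-6}+\frac{d-1}{2r^2}\pa_rg \\
  &=\frac{1}{r\jy^4}\big((3\rho-d+1)(1-\rho)+(d-1)g'\big).
\end{align*}
Hence, the desired equation holds if
\begin{align*}
  g'=(1-\rho)(1-c\rho)+\frac{2\rho f}{d-1},\quad g(0)=0,\quad\mbox{where }c=\frac{3}{d-1}\le\frac32.
\end{align*}
As $g'(0)=1$, the functions $g/\rho$ and $(g-\rho(g')^2)/\rho^2$ are smooth on $[0,1]$ and depend continuously on $f$. For $f=0$, we have
\begin{align*}
  g-\rho(1-\rho)^2=(3-c)\rho^2\Big(\frac12-\frac\rho3\Big)\ge\frac{\rho^2}{4},\quad \rho(g')^2\le\rho(1-\rho)^2.
\end{align*}
So both functions are positive for $f$ near zero. Then $\sqrt g\,\omega=\sqrt{g/\rho}\;\xi$ is smooth on $\B$, and \eqref{5.k} has a smooth solution with $k'>0$ and $k(0)=0$.
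\end{proof}

\subsection{Convex extension}

The following lemma is a variant of results by Ghomi \cite{Gho01,Gho02}.

\begin{lemma}[Convex extension]\label{lem.conv}
Let $\Psi:\B\to\R^m$ be a smooth embedding, and let $h:\B\to\R$ and $\gamma:\B\to\R^m$ be smooth with $\dd h=\gamma\cdot\dd\Psi$. Assume that, for some $c>0$,
\begin{align}\label{5.conv}
  h(\xi)-h(\eta)-\gamma(\eta)\cdot(\Psi(\xi)-\Psi(\eta))\ge c|\xi-\eta|^2\quad\mbox{for }\xi,\eta\in\B.
\end{align}
Then there exists $H\in C^\infty(\R^m)$ with $\na^2H>0$, $H(\Psi)=h$, and $\na H(\Psi)=\gamma$.
\end{lemma}

\begin{proof}
We extend the data smoothly to a slightly larger open ball, whose image is a submanifold containing $\mathcal M=\Psi(\B)$. In tubular coordinates $v=\Psi(\xi)+\nu$, with $\nu$ normal, set $H_1(v)=h(\xi)+\gamma(\xi)\cdot\nu+C|\nu|^2$. This function has the required values and gradients on $\mathcal M$. By \eqref{5.conv}, its Hessian is positive definite on the tangent spaces of $\mathcal M$. For large $C$, it is therefore positive definite on $\R^m$ at the points of $\mathcal M$.

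It follows that $\Ta H_1(v,v')\ge c'|v-v'|^2$ for $v,v'$ in a small compact neighborhood $\mathcal V$ of $\mathcal M$. For close pairs, this is due to the Hessian, and for the other pairs, to \eqref{5.conv} and continuity. Thus,
\begin{align*}
  H_2(v)=\sup_{v'\in\mathcal V}\big\{H_1(v')+\na H_1(v')\cdot(v-v')+c'|v-v'|^2\big\}
\end{align*}
is uniformly convex on $\R^m$ and equals $H_1$ on $\mathcal V$. Let $\psi$ be a cutoff function with support in the interior of $\mathcal V$ and equal to one near $\mathcal M$, and let $H_2^\delta$ be a mollification of $H_2$. Since $H_2^\delta\to H_2$ in $C^2(\supp\psi)$, the function $H=\psi H_2+(1-\psi)H_2^\delta$ has the claimed properties for small $\delta$.
\end{proof}

\subsection{The exact solution}

We write $v=(v_1,v')\in\R\times\R^{N-1}$.

\begin{proposition}[Profile with log-convex screening]\label{prop.model}
There exist $D>0$, $\eps>0$, $N\in\mathbb N$, a map $\Psi_0=(0,\Psi_0')\in C^\infty(\B)^N$, a function $H\in C^\infty(\R^{N-1})$ with $\na^2H>0$, and a finite positive measure $\mm$ with compact support in $\R^N$ such that, setting
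\begin{align*}
  q=(\eps,0,\ldots,0),\quad \Phi_0=\ell q+\Psi_0,\quad \Pi(v)=\exp\big(H(v')-2v_1/\eps\big),
\end{align*}
the following statements hold.

{\rm (a)} For $\zeta\in\supp\mm$, we have $\zeta\cdot\Phi_0\in\mathcal U$, $\lambda(\zeta\cdot\Phi_0)=0$, and $\na_\zeta\lambda(\zeta\cdot\Phi_0)\ne0$.

{\rm (b)} $-\tD\Phi_0+\na\Pi(\Psi_0)=\int\zeta\,w(\zeta\cdot\Phi_0)\,\dd\mm(\zeta)$.

{\rm (c)} There is a set $\mathcal I$ of indices such that $\zeta_\iota=0$ for $\iota\in\mathcal I$ and $\zeta\in\supp\mm$, and $(\Phi_{0,\iota})_{\iota\in\mathcal I}$ is a basis of the polynomials in $\xi$ of degree at most two.
\end{proposition}

Since $\na\Pi(\Phi_0)=\jy^{-2}\na\Pi(\Psi_0)$, statement (b) is \eqref{1.PB} multiplied by $\jy^2$.

\begin{proof}
Consider positive $O(d)$-invariant measures $\mm$ carried by finitely many orbits of pairs $(w,p)$, where $p=c_p\ell+\tilde p$, $c_p\in\R$, and $w,\tilde p\in C^\infty(\B)$. We define $\pi$ and $f$ by
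\begin{align}\label{5.pi}
  \pi=-\frac12\int c_pw\,\dd\mm,\quad f(\rho)\dd\rho=\int(w\,\dd\tilde p)\dd\mm-\dd\pi,
\end{align}
and we require that $\pi>0$ on $\B$, $f\in\mathcal N$, and, for some $c>0$,
\begin{align}\label{5.ineq}
  -\int w(\eta)\Ta\tilde p(\xi,\eta)\dd\mm+\pi(\eta)\Ta(\log\pi)(\xi,\eta)
  -\tD\Xi_f(\eta)\cdot\Ta\Xi_f(\xi,\eta)\ge c|\xi-\eta|^2.
\end{align}
These three conditions are stable under small changes of $c_p$, $w$, $\tilde p$, $\pi$, and $f$ in $C^\infty$.

{\em Step 1: No diffusion.} We add the unit mass at the pair $(w_1,\mu_1)$ from \eqref{4.w1} to the ensemble of Proposition \ref{prop.gap}, and we multiply the sum by $\eps_1>0$. Then $\pi=\eps_1w_1/(4\kappa)$ and $f$ do not depend on $K$. We fix $\eps_1$ so small that $f\in\mathcal N$, and then $K$ so large that \eqref{5.ineq} holds.

{\em Step 2: Diffusion.} We replace each potential $\mu$ by $p=\mu-D\log W=\mu+2D\ell-D\log w$. Then $\mathcal L_pw=0$, and the three conditions persist for small $D>0$. We fix $D$. Absorbing the constants $w(0)$ in $\mm$, we have $w=w(p)$ and $\lambda(p)=0$.

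{\em Step 3: Polynomial potentials.} Choose one potential $p$ from each orbit. By Lemma \ref{lem.princ}(iii), there is a polynomial $P_*$ with $\lambda'(p)P_*\ne0$. We approximate $\tilde p$ in $C^\infty(\B)$ by a polynomial and add a small multiple of $P_*$ to restore $\lambda=0$. By the same lemma, $w(p)$ changes only slightly in $C^\infty(\B)$. We may thus assume that all $\tilde p$ and $P_*$ lie in the space $\mathcal P$ of polynomials of some fixed maximal degree. This space is $O(d)$-invariant.

{\em Step 4: Definition of $\Phi_0$ and $H$.} Let $P$ be the vector obtained by listing an $L^2(\B)$-orthonormal basis of $\mathcal P$, followed by such a basis of the polynomials of degree at most two. The form $\tD P\cdot\dd P$ is $O(d)$-invariant. We modify \eqref{5.pi} to
\begin{align}\label{5.pi2}
  \pi=-\frac12\int c_pw\,\dd\mm-\frac{\eps^2}{2}\tD\ell,\quad
  f(\rho)\dd\rho=\int(w\,\dd\tilde p)\dd\mm-\dd\pi+\eps^2\tD P\cdot\dd P.
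\end{align}
For small $\eps$, the three conditions remain true, even if $\eps^2\tD P(\eta)\cdot\Ta P(\xi,\eta)$ is subtracted from the left-hand side of \eqref{5.ineq}. We set $\Psi_0'=(\Xi_f,\eps P)$, which is an embedding of $\B$. Each $p$ has a unique representation $p=\zeta\cdot\Phi_0$ that uses only the first component and the basis of $\mathcal P$. In this way, $\mm$ becomes a measure on $\R^N$, and (a) and (c) hold.

Put $\Gamma=\tD\Phi_0+\int\zeta w\,\dd\mm$. By \eqref{5.pi2} and Lemma \ref{lem.force}, we have $q\cdot\Gamma=-2\pi$ and $\Gamma\cdot\dd\Psi_0=\dd\pi$. Because of the latter identity, the linear Taylor terms cancel in
\begin{align*}
  \pi(\eta)\log\frac{\pi(\xi)}{\pi(\eta)}-\Gamma(\eta)\cdot(\Psi_0(\xi)-\Psi_0(\eta))
  =\pi(\eta)\Ta(\log\pi)(\xi,\eta)-\Gamma(\eta)\cdot\Ta\Psi_0(\xi,\eta).
\end{align*}
The right-hand side is the modified left-hand side of \eqref{5.ineq}. Lemma \ref{lem.conv} with $h=\log\pi$ and $\gamma=\Gamma'/\pi$ yields $H$. Then $\Pi(\Psi_0)=\pi$ and $\na\Pi(\Psi_0)=\Gamma$, which is (b).
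\end{proof}

\subsection{Surjectivity of the linearization}

When the potential is perturbed, we adjust the charges to keep $\lambda=0$. By (a), the implicit function theorem, and the compactness of $\supp\mm$, there is a smooth function $t(\zeta,\Psi)$ with $t(\zeta,\Psi_0)=0$ on $\supp\mm$ such that
\begin{align*}
  \hat\zeta=\zeta+t(\zeta,\Psi)\na_\zeta\lambda(\zeta\cdot\Phi_0)
  \quad\mbox{satisfies}\quad\lambda\big(\hat\zeta\cdot(\ell q+\Psi)\big)=0
\end{align*}
for $\zeta\in\supp\mm$ and $\Psi$ in a small ball around $\Psi_0$ in $X^N$. We define the smooth map
\begin{align}\label{5.S}
  S(\Psi)=q\tD\ell+\int\hat\zeta\,w\big(\hat\zeta\cdot(\ell q+\Psi)\big)\dd\mm(\zeta)\in Z^N.
\end{align}
Then (b) reads $-\tD\Psi_0+\na\Pi(\Psi_0)=S(\Psi_0)$. The linearized operator is
\begin{align*}
  \mathcal J=-\tD+V-S'(\Psi_0):X^N\to C_b^N,\quad\mbox{where }V=\na^2\Pi(\Psi_0)\ge cI.
\end{align*}
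By Lemmas \ref{lem.X} and \ref{lem.Z}, it is Fredholm of index zero.

\begin{lemma}[Surjectivity]\label{lem.surj}
There exist finitely many vectors $k_j\in\R^N$ with $k_j\cdot q=2$ such that the range of $\mathcal J$ and the functions $k_je^{-k_j\cdot\Psi_0}$ together span $C_b^N$.
\end{lemma}

\begin{proof}
Let $\psi$ be a continuous linear functional on $C_b^N$ that annihilates the range of $\mathcal J$ and all $ke^{-k\cdot\Psi_0}$ with $k\cdot q=2$. Since $\mathcal J$ is Fredholm, it suffices to show that $\psi=0$.

{\em Step 1: $\psi$ is a finite measure.} For $f\in C_b^N$, we have $\psi(f)=\psi(S'(\Psi_0)(-\tD+V)^{-1}f)$. Lemmas \ref{lem.X}(ii) and \ref{lem.princ}(ii) and dominated convergence in $\zeta$ show that $\psi((1-\chi(\cdot/R))f)\to0$ as $R\to\infty$. Hence, $\psi=(\psi_1,\psi')$ is a finite Radon measure on $\R^d$.

{\em Step 2: $\psi$ is determined by a vector field.} Linear combinations of real exponentials are dense in $C^1$ on every ball. Therefore, $\psi$ annihilates $(-\frac2\eps g(\Psi_0'),\na g(\Psi_0'))$ for all smooth $g$. Choosing $g$ that vanish on the image of $\Psi_0'$, we see that $\psi'$ annihilates all compactly supported normal fields. So $\psi'=\jy^{-2}b\cdot\na\Psi_0'$ for some locally finite $\R^d$-valued measure $b$. Choosing $g$ such that $g(\Psi_0')$ is an arbitrary test function, we find that $\psi_1=-\frac\eps2\diver(\jy^{-2}b)$. Together,
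\begin{align*}
  \jy^2\psi=b\cdot\na\Phi_0-\tfrac12(\diver b)\,q.
\end{align*}

{\em Step 3: $b$ is a Killing field.} Let $\iota\in\mathcal I$ and $P=\Phi_{0,\iota}$. By (c), $S'(\Psi_0)$ vanishes on variations of the $\iota$th component. Thus, $\Delta(\jy^2\psi_\iota)=(V\psi)_\iota$ in the sense of distributions. We have $V=\jy^2\na^2\Pi(\Phi_0)$, $\na^2\Pi\,q=-2\na\Pi$, and, by (b), $\pa_\iota\Pi(\Phi_0)=\Delta P$. The equation becomes $\Delta(b\cdot\na P)=\diver(b\,\Delta P)$, that is,
\begin{align*}
  \Delta b\cdot\na P+\big(\na b+\na b^T-(\diver b)I\big):\na^2P=0.
\end{align*}
This holds for all polynomials $P(\xi)$ of degree at most two. For the nonconstant monomials, the pairs $(\na P,\na^2P)$ form at every point a basis of $\R^d\times\R^{d\times d}_{\rm sym}$. Hence, $\na b+\na b^T=(\diver b)I$. Taking the trace and using $d\ne2$, we obtain $\na b+\na b^T=0$. Thus, $b=\Omega y+b_0$ with an antisymmetric matrix $\Omega$ and $b_0\in\R^d$.

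{\em Step 4: Conclusion.} By (c) and Step 1, the function
\begin{align*}
  \jy^{-2}b\cdot\na\xi=\jy^{-2}\Omega\xi+\jy^{-3}\big(b_0-(b_0\cdot\xi)\xi\big)
\end{align*}
is integrable on $\R^d$. As $d\ge3$, this forces $\Omega=0$ and $b_0=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction to finitely many species}\label{sec.exp}

A log-convex function is in general not a limit of positive sums of exponentials, but it is a limit of roots of such sums. We generate the root by one additional potential. This resembles the treatment of generalized posynomials in geometric programming \cite{BKVH07}.

\begin{proposition}[Poisson--Boltzmann profile]\label{prop.PB}
After increasing $N$ by one, there exist a map $S$ of the form \eqref{5.S} with a finitely supported measure $\mm$, and vectors $k_1,\ldots,k_J$ that span $\R^N$ and satisfy $k_j\cdot q=2$, such that
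\begin{align}\label{6.F}
  \mathcal F(\Psi,m)=-\tD\Psi-S(\Psi)-\sum_{j=1}^Jm_jk_je^{-k_j\cdot\Psi}\in C_b^N
\end{align}
has a regular zero in $X^N\times(0,\infty)^J$.
\end{proposition}

\begin{proof}
{\em Step 1: Parameters.} We take the vectors $k_j$ from Lemma \ref{lem.surj} and add further ones such that they span $\R^N$. Let $\mathcal D\subset\R^{N-1}$ be a closed ball with $\Psi_0'(\B)$ in its interior. For small $m^0>0$ and $v'\in\mathcal D$, we can write
\begin{align*}
  \Pi(v)=\Pi^\flat(v)+m^0\sum_je^{-k_j\cdot v},\quad \Pi^\flat(v)=e^{H^\flat(v')-2v_1/\eps},\quad \na^2H^\flat>0.
\end{align*}
By Lemma \ref{lem.surj}, the point $\Psi=\Psi_0$, $m_j=m^0$ is a regular zero of
\begin{align}\label{6.F1}
  (\Psi,m)\mapsto-\tD\Psi-S(\Psi)+\na\Pi^\flat(\Psi)-\sum_jm_jk_je^{-k_j\cdot\Psi}.
\end{align}

{\em Step 2: Discretization.} Let $\varphi\ge0$ be a cutoff function with support in the interior of $\mathcal D$ and equal to one near $\Psi_0'(\B)$. For $\Lambda>1$, define
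\begin{align*}
  H_\Lambda(v')&=\frac1\Lambda\log\int\varphi(a)e^{\Lambda(H^\flat(a)+\na H^\flat(a)\cdot(v'-a))}\dd a \\
  &=H^\flat(v')+\frac1\Lambda\log\int\varphi(a)e^{-\Lambda\Ta H^\flat(v',a)}\dd a.
\end{align*}
We have $\Ta H^\flat(v',a)=Q(v',a)(v'-a)\cdot(v'-a)$ with a smooth, uniformly positive definite matrix $Q$. The substitution $a=v'+\Lambda^{-1/2}s$ shows that $\Lambda^{(N-1)/2}$ times the last integral is bounded away from zero and bounded in $C^2$ near $\Psi'_0(\B)$. Hence, $H_\Lambda\to H^\flat$ in $C^2$ there. We fix a large $\Lambda$ and replace the first integral by a Riemann sum. This gives a function $H^\sharp$, as close to $H^\flat$ in $C^2$ as we wish, such that $e^{\Lambda H^\sharp}$ is a finite positive combination of exponentials. Set $\Pi^\sharp(v)=e^{H^\sharp(v')-2v_1/\eps}$.

The integrand in \eqref{5.S} is smooth in $(\zeta,\Psi)$. Thus, replacing $\mm$ by a suitable finitely supported measure on $\supp\mm$ changes $S$ arbitrarily little in $C^1$ on a fixed small ball. By Lemma \ref{lem.graves}, the map \eqref{6.F1}, with $\Pi^\sharp$ and the new $S$, has a regular zero $(\Psi_1,m^1)$ with $m_j^1>0$.

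{\em Step 3: An additional potential.} The function
\begin{align*}
  \widehat\Pi(v,\psi)=e^{-2v_1/\eps}\Big(\frac{\Lambda-1}{\Lambda}e^\psi+\frac1\Lambda e^{\Lambda H^\sharp(v')-(\Lambda-1)\psi}\Big)
\end{align*}
is a finite positive combination of exponentials. With $\psi=H^\sharp(v')+\nu$, we have
\begin{align*}
  \pa_\psi\widehat\Pi=\frac{\Lambda-1}{\Lambda}\Pi^\sharp(v)\big(e^\nu-e^{-(\Lambda-1)\nu}\big),\quad
  \na_v\widehat\Pi\big|_{\nu=0}=\na\Pi^\sharp(v).
\end{align*}
We replace $\na\Pi^\sharp(\Psi)$ by $\na_v\widehat\Pi(\Psi,\psi)$ and add, for small $\delta>0$, the equation $-\delta\tD\psi+\pa_\psi\widehat\Pi(\Psi,\psi)=0$. In terms of $\nu=\psi-H^\sharp(\Psi')\in X$, it reads
\begin{align}\label{6.nu}
  -\delta\tD\nu+\frac{\Lambda-1}{\Lambda}\Pi^\sharp(\Psi)\big(e^\nu-e^{-(\Lambda-1)\nu}\big)=\delta\tD\big(H^\sharp(\Psi')\big).
\end{align}
We measure $\nu$ in the norm $\|\nu\|_{C_b}+\delta\|\tD\nu\|_{C_b}$. If the right-hand side of \eqref{6.nu} is dropped, $(\Psi_1,m^1,0)$ solves the enlarged system. The derivative at this point is block triangular, and the new diagonal block $-\delta\tD+(\Lambda-1)\Pi^\sharp(\Psi_1)$ is invertible uniformly in $\delta$ by Lemma \ref{lem.X}(ii). The second derivatives are bounded uniformly in $\delta$, and the dropped term is $O(\delta)$ in $C^1$. Lemma \ref{lem.graves} yields a regular zero for small $\delta$.

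Finally, we use $\Psi_{N+1}=\sqrt\delta\,\psi$ instead of $\nu$, which is a smooth change of variables in $X^{N+1}$, and we extend $q$, $\hat\zeta$, and $k_j$ by a zero component. The system takes the form \eqref{6.F}. All exponents have first component $2/\eps$, and they span $\R^{N+1}$. Treating all weights as parameters preserves the regularity of the zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fast species with finite diffusivities}\label{sec.fast}

A species with diffusivity $R^2$ follows the Boltzmann law for $|y|\ll R$, while it is nearly homogeneous of degree $-2$ for $|y|\gg R$. The transition at $|y|\sim R$ is not small in the weighted norm that we need. We therefore represent each exponential in \eqref{6.F} by many species, whose transitions take place at different radii.

\subsection{One fast species}

We fix $\beta=1/(4d)$.

\begin{lemma}[Nearly Boltzmann profiles]\label{lem.fast}
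Let $p=2\ell+\tilde p$, where $\|\tilde p\|_X\le C_*$ and
\begin{align*}
  |y\cdot\na\tilde p|+|\tD(y\cdot\na\tilde p)|\le M\jy^{-\beta}\quad\mbox{for some }M\ge1.
\end{align*}
There exist $C_1,C>0$, depending only on $d$ and $C_*$, such that the following holds for $R\ge R_*(d,C_*,M)$, $\delta=MR^{-\beta}$, and $|\vartheta|\le C_1\delta$. There are a number $\hat\vartheta$ with $|\hat\vartheta|\le C_1\delta$ and a function $h>0$ such that
\begin{align}\label{7.h}
  |\log h+\tilde p|\le C\delta\log R,\quad
  \big|y\cdot\na\log h+\mathbf 1_{|y|\le R}\,y\cdot\na\tilde p\big|\le C\delta\min\{1,R/|y|\}.
\end{align}
If $\hat\vartheta=\vartheta$, then $U=\jy^{-2}h$ solves
\begin{align}\label{7.eq}
  U+\tfrac12\dot U=R^2\diver\big(\na U+(1+\vartheta)U\na p\big).
\end{align}
For fixed $M$ and $R$, the pair $(\hat\vartheta,h)\in\R\times C^1_{\rm loc}$ ranges in a precompact set and depends continuously on $(\tilde p,\vartheta)\in X\times\R$.
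\end{lemma}

\begin{proof}
We use the variable $x=y/R$, which does not affect the dot, and we first assume only that $|\vartheta|\le1/8$. Set $P=(1+\vartheta)p$ and $g=1+\vartheta-\frac12\dot P=(1+\vartheta)(\jy^{-2}-\frac12y\cdot\na\tilde p)$. The assumptions and interior estimates give
\begin{align}\label{7.coef}
  |x||\na P|+|x|^2|\Delta P|\le C,\quad |g|+|x||\na g|+|x|^2|\Delta g|\le C\delta|x|^{-\beta}.
\end{align}

{\em Step 1: The ground state.} The operator $\mathcal A=\Delta-(\na P+x/2)\cdot\na$ is symmetric with respect to the probability measure $\nn$ proportional to $e^{-P-|x|^2/4}\dd x$. On a fixed ball $B$, its density is comparable to $(R^{-1}+|x|)^{-2-2\vartheta}$. Since $2+2\vartheta\le9/4<d$, this is a Muckenhoupt $A_2$ weight with a uniform constant. Thus, by \cite[Theorems 1.3 and 1.5]{FKS82},
\begin{align}\label{7.sob}
  \|f-f_B\|_{L^{2d/(d-1)}(B,\nn)}\le C(B)\|\na f\|_{L^2(B,\nn)},
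\end{align}
where $f_B$ is the weighted mean. For $\mathcal W=e^{|x|^2/8}$, we have $-\mathcal A\mathcal W/\mathcal W\ge|x|^2/16-C$. An integration by parts, as in \cite{BBCG08}, leads to
\begin{align}\label{7.conf}
  \int\Big(\frac{|x|^2}{16}-C\Big)f^2\dd\nn\le\int|\na f|^2\dd\nn.
\end{align}
Hence, $H^1(\nn)$ embeds compactly into $L^2(\nn)$. Applying \eqref{7.sob} and \eqref{7.conf} to $f-f_B$ for a large ball $B$, we obtain a Poincar\'e inequality for $\nn$ with a uniform constant.

Since $2d\beta+9/4<3$, we have $\|g\|_{L^{2d}(\nn)}\le C\delta$. Then \eqref{7.coef} and \eqref{7.sob} imply that $\int|g|f^2\dd\nn\le C\delta\|f\|^2_{H^1(\nn)}$. For small $\delta$, the lowest eigenvalue $\hat\vartheta$ of $-\mathcal A+g$ thus satisfies $|\hat\vartheta|\le C_1\delta$. This defines $C_1$, and from now on $|\vartheta|\le C_1\delta$. Let $f>0$ be the eigenfunction with $\int f\dd\nn=1$. Then
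\begin{align*}
  (-\mathcal A+g-\hat\vartheta)(f-1)=\hat\vartheta-g.
\end{align*}
The test function $f-1$ and the Poincar\'e inequality give $\|f-1\|_{H^1(\nn)}\le C\delta$. Moser iteration, based on \eqref{7.sob} and the $L^{2d}$ bound for $g$, followed by interior estimates on $B_{|x|/2}(x)$, yields
\begin{align}\label{7.in}
  |f-1|+|x||\na f|\le C\delta\quad\mbox{for }|x|\le4x_0.
\end{align}
Here, $x_0\ge1$ is a large number depending only on $d$ and $C_*$.

{\em Step 2: Exterior bounds.} For $|x|\ge x_0$, the function $|x|$ is a supersolution for $-\mathcal A+g-\hat\vartheta$. Using the test function $(f-2|x|)_+$ and \eqref{7.conf}, we find that $f\le2|x|$ there. Interior estimates on balls of radius $1/|x|$ give $|\na f|\le C|x|^2$.

Put $\gamma=1+\vartheta-\hat\vartheta$ and $Y=R^{2+2\vartheta}e^{-P}f$. A computation shows that
\begin{align*}
  \mathcal MY:=\diver(\na Y+Y\na P)-\tfrac12\dot Y-\gamma Y=0,\quad
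  \mathcal M|x|^{-k}=\big(k/2-\gamma+O(|x|^{-2})\big)|x|^{-k}.
\end{align*}
In particular, $|x|^2$ is a strict supersolution for $\mathcal M$ and $\mathcal M-1$ on $\{|x|\ge x_0\}$, so the comparison principle holds there for functions of order $o(|x|^2)$. The barriers $|x|^{-2\gamma}(1\pm|x|^{-1})$ show that $Y$ is comparable to $|x|^{-2\gamma}$ for $|x|\ge x_0$. Interior parabolic estimates for $(-t)^{-\gamma}Y(x/\sqrt{-t})$, together with \eqref{7.in}, give $|x||\na Y|\le CY$ in the same region.

The function $Y_1=\frac12\dot Y+\gamma Y=R^{2+2\vartheta}e^{-P}(\frac12\dot f+(g-\hat\vartheta)f)$ is $O(\delta)$ for $|x|=x_0$. Applying $\frac12x\cdot\na+\gamma+1$ to the equation $Y_1=\diver(\na Y+Y\na P)$, we obtain
\begin{align*}
  (\mathcal M-1)Y_1=\diver(Y\na g)=O(\delta|x|^{-2\gamma-2}).
\end{align*}
The barrier $C\delta|x|^{-2\gamma-1}$ gives $|Y_1|\le C\delta|x|^{-1}Y$ for $|x|\ge x_0$.

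{\em Step 3: Conclusion.} We define $h=\jy^2\langle x\rangle^{2\gamma-2}e^{-P}f$. If $\hat\vartheta=\vartheta$, then $\gamma=1$ and \eqref{7.eq} holds. For $|x|\le x_0$, estimates \eqref{7.h} follow from \eqref{7.in}, the identity
\begin{align*}
  \log h+\tilde p=-\vartheta p+(2\gamma-2)\log\langle x\rangle+\log f,
\end{align*}
and the bound $|y\cdot\na\tilde p|\le\delta$ for $|x|\ge1$. For $|x|\ge x_0$,
\begin{align*}
  y\cdot\na\log h=2Y_1/Y-2\jy^{-2}-(2\gamma-2)\langle x\rangle^{-2}=O(\delta/|x|).
\end{align*}
This is the second estimate in \eqref{7.h}, and the first one follows by integration along rays. Precompactness is a consequence of local $W^{2,s}$ estimates. By the polynomial bounds for $f$ and $\na f$, a limit of ground states is a positive normalized eigenfunction in $H^1(\nn)$ and hence the ground state. This gives the continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm.prof}}

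By Proposition \ref{prop.PB} and Lemma \ref{lem.graves}, there is $\eps_*>0$ such that $\mathcal F(\Psi,m)=e$ has a solution $(\Psi,m)$ for $\|e\|_{C_b}\le\eps_*$, depending continuously on $e$. We may assume that $\|\Psi\|_X$, $\|S(\Psi)\|_Z$, $m_j$, and $1/m_j$ are bounded. Then
\begin{align*}
  V=\sum_{j=1}^Jm_j\,k_j\otimes k_j\,e^{-k_j\cdot\Psi}
\end{align*}
satisfies $cI\le V\le CI$. We shall choose large numbers $M$, $L$, and $R_0$, in this order. All constants $C$ are independent of them.

{\em Step 1: The set of errors.} Let
\begin{align*}
  \mathcal K=\big\{e\in C_b^N:\ \|e\|_{C_b}\le\eps_*,\ \dot e\in C_b^N,\ |\dot e|\le M\jy^{-\beta}\big\}.
\end{align*}
This is a closed convex subset of the Banach space with norm $\|e\|_{C_b}+\|\jy^{\beta/2}\dot e\|_{C_b}$. If $-\tD\Psi=F$, then $-\tD\dot\Psi=\dot F+2\jy^{-2}F$. Using Lemma \ref{lem.Z} for $S(\Psi)$, we infer for $e\in\mathcal K$ that
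\begin{align}\label{7.dot}
  \big|-\tD\dot\Psi+V\dot\Psi-\dot e\big|\le C\jy^{-1/2}.
\end{align}
Lemma \ref{lem.X}(i) gives $|\dot\Psi|+|\tD\dot\Psi|\le CM\jy^{-\beta}$.

{\em Step 2: The fast species.} Let $R_l=2^lR_0$ for $l=1,\ldots,L$. Since $k_j\cdot q=2$, Lemma \ref{lem.fast} applies to $p=k_j\cdot(\ell q+\Psi)$ with $R=R_l$ and $\delta_l=CMR_l^{-\beta}$. For parameters $|\vartheta_{jl}|\le C_1\delta_l$, it yields $\hat\vartheta_{jl}$ and $h_{jl}$. We define
\begin{align*}
  \mathcal E=\sum_{j=1}^Jm_jk_j\bigg(\frac1L\sum_{l=1}^L(1+\vartheta_{jl})h_{jl}-e^{-k_j\cdot\Psi}\bigg).
\end{align*}
The number $\eps_0=\max_l\delta_l\log R_l$ tends to zero as $R_0\to\infty$. By \eqref{7.h}, $(1+\vartheta_{jl})h_{jl}=e^{-k_j\cdot\Psi}(1+O(\eps_0))$, and hence $|\mathcal E|\le C\eps_0$. Summing two geometric series gives $\sum_l\delta_l\min\{1,R_l/|y|\}\le CM\jy^{-\beta}$, with $C$ independent of $L$. Therefore, the second estimate in \eqref{7.h} shows that
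\begin{align}\label{7.E}
  \dot{\mathcal E}=\tau V\dot\Psi+\mathcal R,\quad |\mathcal R|\le CM(L^{-1}+\eps_0)\jy^{-\beta},
\end{align}
where $\tau(y)=L^{-1}\#\{l:R_l<|y|\}\in[0,1]$. Given $M\geq1$, we choose $L$ and $R_0$ so large that $|\mathcal R|\le\jy^{-\beta}$ and $|\mathcal E|+MR_0^{-\beta}/\beta\le\eps_*$.

{\em Step 3: A truncated fixed point.} Set
\begin{align*}
  \varsigma=\min\big\{1,M\jy^{-\beta}/|\dot{\mathcal E}|\big\},\quad
  \hat e(y)=\mathcal E(0)+\int_0^1(\varsigma\dot{\mathcal E})(sy)\frac{\dd s}{s}.
\end{align*}
Then $y\cdot\na\hat e=\varsigma\dot{\mathcal E}$. On $B_{R_0}$, we have $\tau=0$ and hence $\varsigma=1$ and $\hat e=\mathcal E$. It follows that $\hat e\in\mathcal K$. By Lemma \ref{lem.fast}, $\mathcal E$ depends continuously on $(e,(\vartheta_{jl}))$ and ranges in a precompact subset of $C^1_{\rm loc}$. In view of the uniform decay of $y\cdot\na\hat e$, the map $(e,(\vartheta_{jl}))\mapsto(\hat e,(\hat\vartheta_{jl}))$ is a continuous compact map of $\mathcal K\times\prod_{j,l}[-C_1\delta_l,C_1\delta_l]$ into itself. By Schauder's theorem, it has a fixed point.

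{\em Step 4: The truncation is inactive.} At the fixed point, $\dot e=\varsigma\dot{\mathcal E}$. Then \eqref{7.dot} and \eqref{7.E} give
\begin{align*}
  \big|-\tD\dot\Psi+(1-\varsigma\tau)V\dot\Psi\big|\le C\jy^{-\beta}.
\end{align*}
The matrix $(1-\varsigma\tau)V$ is positive semidefinite, and $\dot\Psi\to0$ at infinity by Step 1. The proof of Lemma \ref{lem.X}(i), which does not use the continuity of the matrix, yields $|\dot\Psi|\le C\jy^{-\beta}$. By \eqref{7.E}, $|\dot{\mathcal E}|\le C_2\jy^{-\beta}$, where $C_2\ge1$ does not depend on $M$. We choose $M=C_2$. Then $\varsigma=1$ everywhere and $e=\mathcal E$.

{\em Step 5: The profile.} With $\Phi=\ell q+\Psi$, the equation $\mathcal F(\Psi,m)=\mathcal E$ reads
\begin{align*}
  -\tD\Phi=\int\hat\zeta\,w(\hat\zeta\cdot\Phi)\dd\mm(\zeta)+\sum_{j,l}\frac{m_j}{L}(1+\vartheta_{jl})k_jh_{jl}.
\end{align*}
We introduce one species for each atom $\zeta$ of $\mm$ and one for each pair $(j,l)$, with the triple $(D_i,z_i,U_i)$ equal to
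\begin{align*}
  \bigg(D,\ \hat\zeta,\ \frac{\mm(\{\zeta\})\,w(\hat\zeta\cdot\Phi)}{\jy^2}\bigg)\quad\mbox{and}\quad
  \bigg(R_l^2,\ R_l^2(1+\vartheta_{jl})k_j,\ \frac{m_jh_{jl}}{LR_l^2\jy^2}\bigg),
\end{align*}
respectively. Since $\lambda(\hat\zeta\cdot\Phi)=0$ and $\hat\vartheta_{jl}=\vartheta_{jl}$, equations \eqref{1.prof} hold. The bounds follow from the definition of $\mathcal U$, from \eqref{7.h}, and from $\Psi\in X^N$. Elliptic regularity gives smoothness. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Transfer to the torus}\label{sec.torus}

For small $T$, we treat the periodic problem as a perturbation of the problem in $\R^d$. Related localization arguments for self-similar solutions can be found in \cite{ABC23,CoZh24}.

\subsection{The linearized equation}

Fix $p\in(d/2,2d/3)$ and set $\gamma=1-d/(2p)\in(0,1/4)$, $1/p^*=1/p-1/d$, and $1/r=1/p+1/p^*$. Then $1<r<d/2$. We write $\|\cdot\|_s$ for the $L^s(\R^d)$ norm and $G_0$ for the Newtonian kernel, and we define
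\begin{align*}
  F_i(u,v)=u_i\sum_{j=1}^na_{ij}\na G_0*v_j,\quad
  \mathcal B(u,v)(t)=\int_0^t\mathcal S(t-s)\diver F(u(s),v(s))\dd s,
\end{align*}
where $\mathcal S(t)=\operatorname{diag}(e^{tD_i\Delta})$. The Hardy--Littlewood--Sobolev and Young inequalities give
\begin{align}\label{8.bil}
  \|F(u,v)\|_r\le C\|u\|_p\|v\|_p,\quad \|\mathcal S(t)\diver F\|_p\le Ct^{\gamma-1}\|F\|_r.
\end{align}
By Liouville's theorem, $\na\Phi=\sum_jz_j\na G_0*U_j$. Hence, $u^*(t,x)=(T-t)^{-1}U(x/\sqrt{T-t})$ satisfies $u^*=\mathcal Su^*(0)+\mathcal B(u^*,u^*)$ and $\|u^*(t)\|_p=C(T-t)^{-\gamma}$. For $0<a<\gamma$, let $\mathcal X$ be the space of all $v\in C([0,T);L^p(\R^d)^n)$ with finite norm $\|v\|_{\mathcal X}=\sup_t(T-t)^a\|v(t)\|_p$.

\begin{lemma}[Removal of the unstable directions]\label{lem.lin}
There exist $a\in(0,\gamma)$ and a finite-dimensional space $\mathcal V\subset C_c^\infty(\R^d)^n$ with the following property. For every $T>0$, there is a linear map $\mathcal X\ni g\mapsto(v,V_0)\in\mathcal X\times\mathcal V$ such that, with $v_0=T^{-1}V_0(\cdot/\sqrt T)$,
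\begin{align*}
  v=g+\mathcal Sv_0+\mathcal B(u^*,v)+\mathcal B(v,u^*),\quad
  \|v\|_{\mathcal X}+T^{a-\gamma}\|V_0\|_p\le C\|g\|_{\mathcal X},
\end{align*}
where $C$ is independent of $T$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $T=1$. By \eqref{8.bil}, the linear equation is well posed in $L^p$ on compact subintervals of $[0,1)$. Let $t_k=1-4^{-k}$ and $V_k=4^{-k}(v-g)(t_k,2^{-k}\,\cdot)$. The self-similarity of $u^*$ implies that
\begin{align}\label{8.rec}
  V_{k+1}=\mathcal TV_k+g_k,\quad \|g_k\|_p\le C4^{k(a-\gamma)}\|g\|_{\mathcal X},
\end{align}
where $g_k$ is linear in $g$, and $\mathcal T$ is the solution operator from $t=0$ to $t=3/4$ for $g=0$, followed by the rescaling $v\mapsto\frac14v(\cdot/2)$.

The heat semigroup contributes to $\mathcal T$ an operator of norm at most $4^{-\gamma}$. The Duhamel terms contribute a compact operator. Indeed, $u^*(s)\in L^p$ and $\na G_0*u^*(s)\in L^{p^*}$ can be approximated by compactly supported functions, $\mathcal S(t)\diver$ is compact from $L^r(B)$ to $L^p(\R^d)$ for every ball $B$ and $t>0$, and the time integral converges in the operator norm. Thus, the spectrum of $\mathcal T$ in $\{|z|>4^{-\gamma}\}$ consists of isolated eigenvalues of finite multiplicity.

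We choose $a$ such that the circle $|z|=4^{a-\gamma}$ misses the spectrum. The spectral subspace $\mathcal V_s$ for the interior of this circle is closed and has finite codimension. By density, it has a complement $\mathcal V\subset C_c^\infty(\R^d)^n$. We solve \eqref{8.rec} forward from $k=0$ on $\mathcal V_s$ and backward from $k=\infty$ on the other spectral subspace. Adding a homogeneous solution with values in $\mathcal V_s$, we achieve $V_0\in\mathcal V$. Then $\|V_k\|_p\le C4^{k(a-\gamma)}\|g\|_{\mathcal X}$, which gives the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm.blow}}

We identify $\T^d$ with $Q=[-1/2,1/2)^d$. Let $\mathcal S^\#$, $F^\#$, and $\mathcal B^\#$ be defined by restricting the arguments to $Q$, applying the corresponding periodic operator, and extending the result by zero. Estimates \eqref{8.bil} hold for these operators if $t\le1$. Let $B=B_{1/8}$ and $T\le1$.

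We claim that
\begin{align}\label{8.diff}
  \|(\mathcal B^\#-\mathcal B)(u^*,v)(t)\|_p+\|(\mathcal B^\#-\mathcal B)(v,u^*)(t)\|_p
  \le C\int_0^t(t-s)^{\gamma-1}\|v(s)\|_p\dd s.
\end{align}
We have $|u^*|\le C|x|^{-2}$ and $|\na G_0*u^*|\le C|x|^{-1}$. Hence, $u^*$ is bounded in $L^r(B)$ and in $L^p(\R^d\setminus B)$, and its field is bounded in $L^{p^*}(\R^d\setminus B)$, uniformly in time. Since $G-G_0$ is smooth away from the nonzero lattice points, the periodic and the whole-space fields of $u^*$ differ by at most $C$ on $Q$, and those of $v$ differ by at most $C\|v\|_p$ on $B$. For both orders of the arguments $u^*$ and $v$, it follows that
\begin{align*}
  \|F-\mathbf 1_BF\|_r+\|F^\#-\mathbf 1_BF\|_r\le C\|v\|_p.
\end{align*}
These two parts are estimated by \eqref{8.bil}. For $f$ supported in $B$ and $t\le1$, the off-diagonal decay of the heat kernel gives
\begin{align}\label{8.heat}
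  \|(\mathcal S^\#-\mathcal S)(t)f\|_p+\|(\mathcal S^\#-\mathcal S)(t)\na f\|_p\le C\|f\|_1.
\end{align}
We apply this to $\mathbf 1_BF$ and note that $\|\mathbf 1_BF(s)\|_1\le C(T-s)^{-\gamma}\|v(s)\|_p\le C(t-s)^{\gamma-1}\|v(s)\|_p$. This proves \eqref{8.diff}.

Given $g\in\mathcal X$, let $v$ and $v_0$ be as in Lemma \ref{lem.lin}. Then $u=u^*+v$ solves
\begin{align}\label{8.mild}
  u=\mathcal S^\#(u^*(0)+v_0)+\mathcal B^\#(u,u)
\end{align}
if $g$ is a fixed point of the map
\begin{align*}
  \mathcal G(g)&=(\mathcal S^\#-\mathcal S)(u^*(0)+v_0)+(\mathcal B^\#-\mathcal B)(u^*,u^*) \\
  &\phantom{xx}+(\mathcal B^\#-\mathcal B)(u^*,v)+(\mathcal B^\#-\mathcal B)(v,u^*)+\mathcal B^\#(v,v).
\end{align*}
For $c\le\gamma+a$, we have
\begin{align*}
  \int_0^t(t-s)^{\gamma-1}(T-s)^{-c}\dd s\le CT^{\gamma+a-c}(T-t)^{-a}.
\end{align*}
We use this inequality with $c=\gamma$, $a$, and $2a$. By \eqref{8.heat} and the bounds for $u^*$, we have $\|(\mathcal S^\#-\mathcal S)(t)u^*(0)\|_p\le C$. For small $T$, the function $v_0$ is supported in $B$ and satisfies $\|v_0\|_1\le CT^{\gamma-a}\|g\|_{\mathcal X}$. Consequently, $\|\mathcal G(0)\|_{\mathcal X}\le CT^a$, and $\mathcal G$ has Lipschitz constant at most $CT^{\gamma-a}$ on the unit ball of $\mathcal X$. For small $T$, it has a fixed point in this ball.

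The initial datum $T^{-1}(U+V_0)(\cdot/\sqrt T)$ is bounded. It is positive for small $T$, since $\|V_0\|_p\le CT^{\gamma-a}$ and $\mathcal V$ is a finite-dimensional space of test functions. By \eqref{8.mild}, $u|_Q\in C([0,T);L^p(\T^d)^n)$ is a mild solution to \eqref{1.eq}. As $p>d/2$ is subcritical, the usual bootstrap and the maximum principle show that $u$ is smooth and positive for $0<t<T$. Moreover,
\begin{align*}
  \big\|(T-t)u(t,\sqrt{T-t}\;\cdot\,)-U\big\|_p=(T-t)^\gamma\|v(t)\|_p\le C(T-t)^{\gamma-a}\to0.
\end{align*}
We take $T/2$ as the new initial time, so that the initial datum is smooth. By Fatou's lemma,
\begin{align*}
  \liminf_{t\to T}\,(T-t)^{1-d/(2s)}\|u_i(t)\|_{L^s(\T^d)}\ge\|U_i\|_{L^s(\R^d)}\quad\mbox{for }d/2\le s\le\infty.
\end{align*}
The right-hand side is positive, and it is infinite for $s=d/2$. This completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

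\end{document}
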